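\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The asymptotics of totally positive elimination games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an elimination game, a random number of players survive each round, and play stops when fewer than $M$ are left. In games such as group Russian roulette, the law of the final state oscillates as the initial number $n$ of players grows. This has been proved one game at a time, from explicit Fourier series or by computer. We give a general criterion. If the transition matrix is totally positive and a regularity condition on two moments holds, then the expectation of a non-constant function of the final state converges if and only if the variance of the number of rounds is unbounded. Log-periodic limit functions take no value more than $M$ times per period. For a shooting game with hit probability $\rho n^{-\gamma}$, we deduce that the probability of having no survivors converges if and only if $\gamma\geq1/2$.
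\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Group Russian roulette is a puzzle from Winkler's collection~\cite{Winkler}. Each of $n$ people fires at a random other person, and the survivors repeat this until at most one is left. Van de Brug, Kager and Meester~\cite{BKM} proved that the probability that nobody is left has no limit: it approaches a non-constant periodic function of $\log n$. To show that this function is not constant, they bound the probabilities up to $n=6000$ by computer. One would like to know what forces such oscillations, and in which games they occur. We answer these questions for a large class of games, without formulas for the limit and without numerical input.

Fix an integer $M\geq2$. An \emph{elimination game} is given by random variables $S_n\in\{0,\dots,n\}$, $n\geq M$, where $S_n$ is the number of survivors of a round with $n$ players. Write $P(n,k)=\P(S_n=k)$, and let $(X_t)$ be the Markov chain with these transition probabilities, with law $\P_n$ when $X_0=n$. For $N\geq M$ put $T_N=\min\{t\colon X_t<N\}$. The game ends at time $T=T_M$. Given a \emph{payoff} $\phi\colon\{0,\dots,M-1\}\to\R$, we study
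\[
	g(n)=\E_n\phi(X_T).
\]
For $M=2$, $\phi(0)=1$ and $\phi(1)=0$, this is the probability $p_n$ of having no survivors.

We make two assumptions. The first is algebraic. We call the game \emph{totally positive} if there is a nondecreasing, unbounded sequence of integers $0\leq r(n)\leq n$ such that $P(n,k)=0$ for $k>r(n)$ and
\begin{equation}
	\label{TP}
	\det\bigl(P(n_i,k_j)\bigr)_{i,j=1}^s>0
\end{equation}
whenever $M\leq n_1<\dots<n_s$, $0\leq k_1<\dots<k_s$ and $k_i\leq r(n_i)$ for all~$i$. The remaining minors vanish because of the staircase shape of~$P$. Since $P(n,0)>0$, such a game ends almost surely. Examples include shooting games and coin tossing games with state-dependent probabilities (Proposition~\ref{prop:TP}).

The second assumption provides a scale on which a round has length about~1. A \emph{clock} is a nondecreasing, unbounded function $\Theta\colon\{0,1,\dots\}\to[0,\infty)$ with $\Theta(n+1)-\Theta(n)\to0$, such that $\Delta_n=\Theta(n)-\Theta(S_n)$ satisfies
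\begin{equation}
	\label{clock}
	|\E\Delta_n-1|\leq\beta(\Theta(n)),\qquad \Var\Delta_n\leq v(\Theta(n))
\end{equation}
for large~$n$. Here $\beta,v\colon[0,\infty)\to(0,\infty)$ are nonincreasing and $\int_0^\infty\beta<\infty$. We call $v$ \emph{sharp} if moreover $\Var\Delta_n\geq c\,v(\Theta(n))$ for some $c>0$ and all large~$n$. We say that $g$ \emph{tends to $a$ at phase} $\theta\in[0,1)$ if there are integers $n_1,n_2,\dots$ with $\Theta(n_s)-s\to\theta$ and $g(n_s)\to a$.

The fractional part of $\Theta(X_t)$ performs a walk on the circle whose total variance is at most of order $\int_0^\infty v$. If this integral is finite, the game remembers its initial phase for a long time. That alone does not make $g$ oscillate, because the last few rounds could give the same expected payoff to every phase. Our main result says that total positivity rules this out.

\begin{theorem}
	\label{thm:main}
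	Consider a totally positive game with a clock, and let $\phi$ be any non-constant payoff.
	\begin{enumerate}
		\item If $\int_0^\infty v<\infty$, then $g(n)$ does not converge. In fact, for every $a\in\R$ there are at most $M$ phases at which $g$ tends to~$a$.
		\item If $v$ is sharp and $\int_0^\infty v=\infty$, then $g(n)$ converges.
	\end{enumerate}
	Moreover, if $v$ is sharp, then $g(n)$ converges if and only if $\sup_n\Var_nT=\infty$.
\end{theorem}

Changing the rules for fewer than $M'$ players amounts to choosing a new payoff on $\{0,\dots,M'-1\}$. So no such change can remove the oscillation in part~(1), unless it makes $g$ constant.

Janson, Lavault and Louchard~\cite{JLL} studied games in which a fixed proportion $\alpha\in(0,1)$ of the players survive, in the sense that
\begin{equation}
	\label{JLL}
	\E S_{n+1}-\E S_n=\alpha+O(\delta_n),\qquad
	\P(|S_n-\alpha n|>\delta_nn)=O(n^{-2-\varepsilon})
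\end{equation}
for some $\varepsilon>0$ and $\delta_n=O((\log n)^{-1-\varepsilon})$. They proved that periodic limit functions exist when $S_n$ is stochastically increasing, but their theorem allows these functions to be constant. For totally positive games we exclude this and determine their shape.

\begin{corollary}
	\label{cor:shape}
	Let a totally positive game satisfy~\eqref{JLL}, and let $\phi$ be non-constant. Then $g(n)-f(\log_{1/\alpha}n)\to0$ for a continuous function $f$ of period~1 that takes no value more than $M$ times in $[0,1)$. If $M=2$, then $f$ has exactly one local maximum and one local minimum per period.
\end{corollary}

Our main application is a shooting game with a phase transition.

\begin{theorem}
	\label{thm:shooting}
	Let $0<\rho\leq1$ and $0\leq\gamma<1$. In a round with $n\geq2$ people, let each of them independently aim at a uniformly chosen one of the $n$, and hit with probability $\rho n^{-\gamma}$. Those who are hit die. Then the probability $p_n$ of ending with no survivors converges if and only if $\gamma\geq1/2$.

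	If $\gamma=0$, then $p_n-f(\rho^{-1}\log n)\to0$, where $f$ is continuous, has period~1, and has exactly one local maximum and one local minimum per period.
\end{theorem}

In this game people may aim at themselves. For $\rho=1$ and $\gamma=0$, the variable $S_n$ has the law of the balls-in-boxes variable $Y_{n+1}$ that is used in~\cite{BKM} to approximate a shooting round. We do not know whether Winkler's version, in which aiming at oneself is forbidden, is totally positive. The theorem of~\cite{BKM} is therefore not a special case of our results.

The next example shows why an exact hypothesis such as~\eqref{TP} is needed.

\begin{example}
	Let $M=2$, $\varepsilon_n=3^n/(4^n-1)$ and
	\[
		P(n,k)=\binom nk2^k\,\frac{1+(-1)^{n-k}\varepsilon_n}{3^n+\varepsilon_n}.
	\]
	These probabilities are within a factor $1+O((3/4)^n)$ of the binomial probabilities with parameters $n$ and $2/3$, which satisfy the hypotheses of Corollary~\ref{cor:shape}. However,
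	\[
		\sum_kP(n,k)\bigl(-\tfrac12\bigr)^k=\frac{(-2)^n\varepsilon_n}{3^n+\varepsilon_n}=\bigl(-\tfrac12\bigr)^n,
	\]
	so $p_n=\frac13+\frac23(-\frac12)^n$ converges. An exponentially small relative error can thus destroy the oscillation completely.
\end{example}

For coin tossing with a fixed bias, non-convergence is classical and is read off from explicit Fourier coefficients; see for example~\cite{ESS,Prodinger}. Gr\"ubel and Hagemann~\cite{GH} treat that model by boundary theory. The method of~\cite{BKM} needs no formulas, but requires a new computation for each game. As far as we know, no general criterion for non-convergence was available.

Our strategy is to count sign changes. Suppose that $g\to0$. If we build $g$ up one round at a time, then sign changes are created only at the $M$ terminal states, so at most $M$ appear per round. Now add a tiny forcing term at large but fixed states. It is too small to affect any sign there, so the bound of $M$ per round still holds. Far out, however, $g$ has died away and the forcing term dominates. We choose it to produce $M+1$ sign changes per round, which is a contradiction.

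Several ingredients are borrowed. The use of the number of sign changes as a Lyapunov function goes back to Sturm, and is standard for parabolic equations and tridiagonal systems~\cite{Angenent,Smillie}. The total positivity of first passage times is due to Karlin~\cite{Karlin64}. Following the game through a sequence of narrow windows is the idea of~\cite{BKM}. The network in Section~\ref{sec:shooting} is a reweighting of the one that Chen, Deb, Dyachenko, Gilmore and Sokal~\cite{CDDGS} built for the reversed Stirling triangle.

Section~\ref{sec:prelims} collects what we need about sign changes and clocks. The two halves of Theorem~\ref{thm:main} are proved in Sections \ref{sec:nonconv} and~\ref{sec:conv}, and Theorem~\ref{thm:shooting} in Section~\ref{sec:shooting}. In Sections \ref{sec:prelims}--\ref{sec:conv} the game is always totally positive.

\section{Sign changes and clocks}
\label{sec:prelims}

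\subsection{Sign changes}

For a real function $u$ and an interval $I$ of integers, let $V(u;I)$ be the number of sign changes of $u$ on $I$ after deleting zeros. Let $V^+(u;I)$ be the largest number of sign changes that can be obtained by giving signs to the zeros. We abbreviate $V(u)=V(u;[0,\infty))$. Note that $V$ is additive when an interval is split at a point where $u\neq0$, this point being included in both parts.

For $n\geq M$ write $Pu(n)=\sum_kP(n,k)u(k)$, so that $g=Pg$ on $[M,\infty)$. The following variation diminishing property is classical, see~\cite{Karlin68}. We include the proof for our staircase setting.

\begin{lemma}
	\label{lem:VD}
	Let $M\leq n_*\leq N$, and let $u$ be a real function. Then
	\begin{enumerate}
		\item $V(Pu;[M,N])\leq V(u;[0,N])$;
		\item $V^+(Pu;[n_*,N])\leq V(u;[0,N])$, provided that $u(k)\neq0$ for some $k\leq r(n_*)$.
	\end{enumerate}
\end{lemma}

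\begin{proof}
	We may assume that $u$ is not identically zero on $[0,N]$. Let $s=V(u;[0,N])$, and split $\{k\leq N\colon u(k)\neq0\}$ into consecutive blocks $K_0,\dots,K_s$ of constant sign, with smallest elements $k_0<\dots<k_s$. On $[M,N]$ we have
	\[
		Pu=\pm\sum_{j=0}^s(-1)^jb_j,\qquad\text{where } b_j(n)=\sum_{k\in K_j}P(n,k)|u(k)|.
	\]
	If (1) or (2) fails, there are $n_0<\dots<n_{s+1}$ in $[M,N]$ such that $r(n_0)\geq k_0$ and the numbers $(-1)^iPu(n_i)$ are all nonnegative or all nonpositive. (In case~(1), $r(n_0)\geq k_0$ follows from $Pu(n_0)\neq0$.)

	Let $q\geq1$ be the least index with $r(n_q)<k_q$, or $q=s+1$ if there is none. The $b_j$ with $j\geq q$ vanish at $n_0,\dots,n_q$. Consider the matrix $(b_j(n_i))$ with $0\leq i\leq q$ and $0\leq j<q$, and let $D_i$ be its minor with row $i$ deleted. By multilinearity, $D_i$ is a combination with positive coefficients of minors of~$P$. The one with columns $k_0,\dots,k_{q-1}$ is positive by~\eqref{TP}, since $r(n_j)\geq k_j$ for $j<q$. Hence all $D_i>0$.

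	The vector $((-1)^iD_i)_i$ is orthogonal to the columns of the matrix, so $\sum_{i\leq q}(-1)^iD_iPu(n_i)=0$. No two terms have opposite signs, and therefore $Pu(n_i)=0$ for all $i\leq q$. This is a nontrivial linear relation between the columns, which contradicts $D_q>0$.
\end{proof}

Call a zero $n$ of $g$ \emph{simple} if $g(n-1)g(n+1)<0$.

\begin{lemma}
	\label{lem:zeros}
	If $\phi$ is not identically zero, then all but finitely many zeros of $g$ are simple.
\end{lemma}

\begin{proof}
	Choose $n_*\geq M$ with $r(n_*)\geq M-1$. By Lemma~\ref{lem:VD}(2), for all $N\geq n_*$,
	\[
		V^+(g;[n_*,N])\leq V(g;[0,N])\leq V(g;[n_*,N])+n_*.
	\]
	So $V^+-V$ stays bounded on these intervals. In particular, $g$ is not eventually zero. A run of zeros between two nonzero values contributes at least~2 to $V^+-V$, unless it is a single simple zero. Hence there are only finitely many other runs, each of finite length.
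\end{proof}

\subsection{Reading the clock}

Suppose now that the game has a clock. Choose $N_0\geq M$ such that for $n\geq N_0$ we have \eqref{clock}, $\beta(\Theta(n))\leq\frac12$ and $\Theta(n)\geq8$, as well as the lower bound on the variance if $v$ is sharp. Put $K=3+v(0)$. For $n\geq N_0$,
\[
	\Delta_n\geq0,\qquad \tfrac12\leq\E\Delta_n\leq\tfrac32,\qquad \E\Delta_n^2\leq K.
\]

\begin{lemma}
	\label{lem:occupation}
	For $n\geq N\geq N_0$ and every nonincreasing function $\eta\geq0$,
	\[
		\E_n\sum_{t<T_N}\eta(\Theta(X_t))\leq16K\int_{\Theta(N)-1}^\infty\eta.
	\]
\end{lemma}

\begin{proof}
	Since $\min\{x,1\}\geq(x-x^2/(4K))/(4K)$ for $x\geq0$, we have $\E\min\{\Delta_k,1\}\geq1/(16K)$ for $k\geq N_0$. Let $\ell_t=\min\{\Theta(X_t)-\Theta(X_{t+1}),1\}$. The intervals $(\Theta(X_t)-\ell_t,\Theta(X_t)]$, $t<T_N$, are disjoint and lie in $[\Theta(N)-1,\infty)$. Thus $\sum_{t<T_N}\ell_t\,\eta(\Theta(X_t))\leq\int_{\Theta(N)-1}^\infty\eta$. Now take expectations, conditioning the $t$-th term on~$X_t$.
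\end{proof}

\begin{proposition}
	\label{prop:time}
	\leavevmode
	\begin{enumerate}
		\item Suppose that $\int_0^\infty v<\infty$, and let $\varepsilon>0$. For all sufficiently large $N$ and all $n\geq N$,
		\begin{equation}
			\label{keeps}
			\P_n\Bigl(\max_{t\leq T_N}|\Theta(X_t)+t-\Theta(n)|>\varepsilon\Bigr)\leq\varepsilon.
		\end{equation}
		Moreover, there is an $L$ with $\P_n(T>\Theta(n)+L)\leq\varepsilon$ for all~$n$.
		\item If $v$ is sharp and $\int_0^\infty v=\infty$, then $\Var_nT\to\infty$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Let $n\geq N\geq N_0$. For $t\leq T_N$, the Doob decomposition gives
	\begin{equation}
		\label{doob}
		\Theta(n)-\Theta(X_t)-t=R_t+B_t.
	\end{equation}
	Here $R$ is a martingale starting from~0, and
	\[
		|B_t|\leq B^*:=\sum_{s<T_N}\beta(\Theta(X_s)),\qquad
		\E_nR_{T_N}^2=\E_n\sum_{s<T_N}\sigma^2(X_s),
	\]
	where $\sigma^2(k)=\Var\Delta_k$. Note also that for fixed~$N$, the second moment of $T-T_N$ is bounded in~$n$, because $P(k,0)>0$ for each of the finitely many $k\in[M,N)$.

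	In case~(1), Lemma~\ref{lem:occupation} shows that $\E_nB^*$ and $\E_nR_{T_N}^2$ tend to~0 as $N\to\infty$, uniformly in~$n$. The inequalities of Markov and Doob give~\eqref{keeps}. Since $\Theta\geq0$, we have $T_N\leq\Theta(n)+\varepsilon$ outside the event in~\eqref{keeps}. Applying this with $\varepsilon/2$, and using that $T-T_N$ is tight, we obtain~$L$.

	In case~(2), fix $N=N_0$ and put $\Psi(y)=\int_0^yv(2x)\,dx$, which is unbounded. Let $k\geq N$ and $a=\Theta(k)$. If $\Delta_k\leq a/2$, then $\Psi(a)-\Psi(a-\Delta_k)\leq v(a)\Delta_k$. Otherwise $\Delta_k>4$, and this difference is at most $v(0)\Delta_k\leq v(0)(\Delta_k-\E\Delta_k)^2$. Hence
	\[
		\Psi(\Theta(k))-\E\Psi(\Theta(S_k))\leq Kv(\Theta(k))\leq(K/c)\,\sigma^2(k).
	\]
	Summing along the game gives $\Psi(\Theta(n))-\Psi(\Theta(N))\leq(K/c)\E_nR_{T_N}^2$, so that $\Var_nR_{T_N}\to\infty$. On the other hand, the Markov property gives $\E_n(B^*)^2\leq2(\sup_k\E_kB^*)^2$, which is finite by Lemma~\ref{lem:occupation}. By~\eqref{doob}, $T+R_{T_N}-\Theta(n)$ is therefore bounded in~$L^2$. It follows that $\Var_nT\to\infty$.
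\end{proof}

\section{Non-convergence}
\label{sec:nonconv}

\subsection{Main theorem}

The aim of this section is the following result. Applied to the payoffs $\phi-a$, it gives Theorem~\ref{thm:main}(1): since $\Theta(n+1)-\Theta(n)\to0$, a convergent $g$ would tend to its limit at every phase.

\begin{theorem}[Non-convergence]
	\label{thm:nonconv}
	Suppose that the game has a clock with $\int_0^\infty v<\infty$. If $\phi$ is not identically zero, then there are at most $M$ phases at which $g$ tends to~$0$.
\end{theorem}

The key step is a bound on the rate at which a small time-dependent perturbation of $g$ can acquire sign changes. The perturbation acts on the states up to~$N$, where $N$ can be as large as we like, and yet the rate is $M$ rather than~$N$.

\begin{proposition}
	\label{prop:flux}
	Let $M\leq N_1<N$ be such that $g(N)\neq0$ and all zeros of $g$ above $N_1$ are simple. Put $\tau=T_{N+1}$. Then there is a $\delta>0$ with the following property. If $w_0,w_1,\dots$ are functions from $\{0,\dots,N\}$ to $[-1,1]$ that vanish on $[0,N_1]$, and
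	\[
		u_t(n)=\E_n\bigl[g(X_\tau)+\delta w_{t-\tau}(X_\tau);\ \tau\leq t\bigr],
	\]
	then $V(u_t)\leq N+Mt$ for all $t\geq0$.
\end{proposition}

We first derive the theorem, and prove the proposition in Section~\ref{sec:flux}.

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
	Suppose that $g$ tends to~0 at the phases $\theta_0<\dots<\theta_M$. Extend these to an increasing sequence $(\theta_j)_{j\in\Z}$ by $\theta_{j+M+1}=\theta_j+1$. Then there are integers $n_j$ with
	\[
		\Theta(n_j)-\theta_j\to0\quad\text{and}\quad g(n_j)\to0\qquad\text{as }j\to\infty.
	\]
	The $n_j$ are eventually strictly increasing. Let $\chi\colon\R\to[-1,1]$ be the piecewise linear function that interpolates the values $\chi(\theta_j)=(-1)^j$. For each integer~$t$, the numbers $\chi(\theta_j-t)=(-1)^{j-(M+1)t}$ alternate in~$j$. Choose $\varepsilon\in(0,\frac18)$ such that $|\chi(x)-\chi(y)|\leq\frac18$ whenever $|x-y|\leq2\varepsilon$.

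	By Lemma~\ref{lem:zeros} we can choose $N_1\geq M$ above which all zeros of $g$ are simple. Next choose $N$ so large that $\Theta(N)>\Theta(N_1)+2$ and \eqref{keeps} holds for $\tau=T_{N+1}$, and such that $g(N)\neq0$. Let $\delta$ and $u_t$ be given by Proposition~\ref{prop:flux}, with
	\[
		w_t(k)=\chi(\Theta(k)-t)\qquad\text{for }N_1<k\leq N.
	\]
	Write $\|\phi\|=\max|\phi|$. By Proposition~\ref{prop:time}(1) there is an $L$ such that
	\begin{equation}
		\label{late}
		(\delta+\|\phi\|)\P_n(\tau>t)\leq\delta/4\qquad\text{whenever }t\geq\Theta(n)+L.
	\end{equation}
	Finally, choose $j_0$ such that for $j\geq j_0$ we have $n_{j+1}>n_j>N$, $|\Theta(n_j)-\theta_j|\leq\varepsilon$ and $|g(n_j)|\leq\delta/4$.

	Let $j\geq j_0$ and $t\geq\theta_j+L+1$, and start the game at $n=n_j$. With probability at least $1-\varepsilon$, we have $|\Theta(X_s)+s-\Theta(n)|\leq\varepsilon$ for all $s\leq\tau$. On this event
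	\[
		\Theta(X_\tau)\geq\Theta(X_{\tau-1})-1-2\varepsilon\geq\Theta(N)-2>\Theta(N_1),
	\]
	so that $X_\tau>N_1$. If also $\tau\leq t$, then $w_{t-\tau}(X_\tau)=\chi(\Theta(X_\tau)+\tau-t)$, which is within $\frac18$ of $\chi(\theta_j-t)$. Consequently,
	\[
		\bigl|\E_n[w_{t-\tau}(X_\tau);\tau\leq t]-\chi(\theta_j-t)\bigr|
		\leq\tfrac18+2\varepsilon+\P_n(\tau>t).
	\]
	Since $g(n)=\E_ng(X_\tau)$, we also have
	\[
		\bigl|\E_n[g(X_\tau);\tau\leq t]\bigr|\leq|g(n)|+\|\phi\|\P_n(\tau>t).
	\]
	Combining these two bounds with~\eqref{late} yields
	\[
		|u_t(n_j)-\delta\chi(\theta_j-t)|\leq\tfrac38\delta+\tfrac14\delta+\tfrac14\delta<\delta.
	\]
	Thus $u_t(n_j)$ alternates in sign as $j$ runs through the indices with $j\geq j_0$ and $\theta_j\leq t-L-1$. There are $(M+1)t-O(1)$ such indices as $t\to\infty$. This contradicts $V(u_t)\leq N+Mt$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flux}}
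\label{sec:flux}

Let $\delta$ be half the smallest nonzero value of $|g|$ on $[0,N]$. By the Markov property,
\[
	u_t=g+\delta w_t\ \text{ on }[0,N],\qquad
	u_0=0\ \text{ and }\ u_{t+1}=Pu_t\ \text{ on }(N,\infty).
\]
Put $m=V(g;[0,N])$. On $[0,N]$, the function $u_t$ has the sign of $g$ wherever $g\neq0$, and it equals $g$ on $[0,N_1]$. The remaining points are simple zeros of~$g$, where the value of $u_t$ does not affect the count. Hence
\begin{equation}
	\label{inner}
	V(u_t;[0,N])=m\qquad\text{for all }t.
\end{equation}
In particular, $V(u_0)=m\leq N$.

On $[M,N]$ we have $Pu_t=Pg+\delta Pw_t=g+\delta Pw_t$, because the number of players cannot increase. So $Pu_t$ also has the sign of $g$ wherever $g\neq0$ on this interval, and
\begin{equation}
	\label{inner2}
	V(Pu_t;[M,N])\geq V(g;[M,N])\geq m-M.
\end{equation}
The functions $u_{t+1}$ and $Pu_t$ have the same nonzero sign at~$N$, and they agree beyond~$N$. By \eqref{inner}, \eqref{inner2} and Lemma~\ref{lem:VD}(1),
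\[
	V(u_{t+1})=m+V(Pu_t;[N,\infty))\leq M+V(Pu_t;[M,\infty))\leq M+V(u_t).
\]
The proposition follows by induction. \qed

\subsection{The shape of periodic limits}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
	We use \cite[Theorem~2.2]{JLL}, which states the following. Let the number of survivors out of $n$ players take values in $\{1,\dots,n\}$, be stochastically increasing in~$n$, not be almost surely equal to $n$ for any $n\geq2$, and satisfy~\eqref{JLL}. Stop when at most $M$ players are left. Then the probability of each final state is a continuous 1-periodic function of $\log_{1/\alpha}n$, up to an error~$o(1)$.

	Our $S_n$ are stochastically increasing, since the $2\times2$ minors of $P$ are nonnegative. Setting $S_n=0$ for $n<M$ and applying the cited theorem to the variables $S_{n-1}+1$, we obtain~$f$.

	Now take $\Theta(n)=\log_{1/\alpha}(1+n)$. We always have $0\leq\Delta_n\leq\Theta(n)$, and $\Delta_n=1+O(\delta_n+1/n)$ outside an event of probability $O(n^{-2-\varepsilon})$. So $\Theta$ is a clock, with $\beta$ and $v$ equal to a multiple of $(1+y)^{-1-\varepsilon}$. As $g$ tends to $f(\theta)$ at phase~$\theta$, Theorem~\ref{thm:main}(1) shows that $f$ takes no value more than $M$ times in $[0,1)$.

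	Let $M=2$, and cut the circle $\R/\Z$ into two arcs at a point where $f$ is maximal and a point where it is minimal. Every value strictly between the extremes is taken on both arcs, hence exactly once on each. A continuous function with this property that is not constant on any interval is strictly monotone on each arc.
\end{proof}

\section{Convergence}
\label{sec:conv}

We now show that fluctuations in the number of rounds erase the starting point. This needs no clock, and only the minors of order two are used. Write $\osc\phi=\max\phi-\min\phi$.

\begin{theorem}[Convergence]
	\label{thm:conv}
	There is an absolute constant $C$ such that for all $n\geq x\geq M$,
	\[
		|g(n)-g(x)|\,\sqrt{\Var_xT}\leq C\osc\phi.
	\]
	In particular, $g(n)$ converges if $\sup_x\Var_xT=\infty$.
\end{theorem}

Together with Theorem~\ref{thm:nonconv} and Proposition~\ref{prop:time}(2), this completes the proof of Theorem~\ref{thm:main}. Indeed, if $v$ is sharp and $\int_0^\infty v=\infty$, then $\Var_nT\to\infty$ and $g$ converges. If $\int_0^\infty v<\infty$, then $g$ does not converge, and so $\Var_nT$ is bounded.

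The idea is to encode the duration and the final state in the single integer $J=MT+X_T$. Put $A(n,j)=\P_n(J=j)$. The following lemma is a version of a result of Karlin~\cite{Karlin64}.

\begin{lemma}
	\label{lem:exit}
	If $n\leq n'$ and $j<j'$, then $A(n,j)A(n',j')\geq A(n,j')A(n',j)$.
\end{lemma}

\begin{proof}
	We may assume that $n<n'$. For $n<M$, the law $A(n,\cdot)$ is a unit mass at~$n$. For $n\geq M$, it vanishes on $[0,M)$, and
	\begin{equation}
		\label{Arec}
		A(n,j+M)=\sum_kP(n,k)A(k,j).
	\end{equation}
	It follows that the right hand side of the claimed inequality is zero if $n<M$ or $j<M$. In the remaining case, \eqref{Arec} and the Cauchy--Binet formula express our minor as a nonnegative combination of minors of $A$ with columns $j-M$ and $j'-M$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
	Let $n>x$ and $\mu=\max_t\P_x(T=t)$. We show that
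	\begin{equation}
		\label{twobounds}
		|g(n)-g(x)|\leq2\mu\osc\phi\qquad\text{and}\qquad\Var_xT\leq648/\mu^2.
	\end{equation}

	Start the game at~$n$, let $Y$ be its first state in $[0,x]$, and put $\nu(j)=\E A(Y,j)$. Then $g(n)$ and $g(x)$ are the means of $\phi(j\bmod M)$ under $\nu$ and $A(x,\cdot)$, respectively.

	The law of $Y$ is a mixture of the laws of $S_y$ given $S_y\leq x$, with $y>x$. Summing the inequality $P(x,k)P(y,k')\geq P(x,k')P(y,k)$ over $k\leq l<k'\leq x$ gives $\P(S_y\leq l\mid S_y\leq x)\leq\P(S_x\leq l)$. Thus $Y$ is stochastically larger than~$S_x$. By Lemma~\ref{lem:exit}, $J$ is stochastically increasing in the starting point. Using~\eqref{Arec}, we get
	\begin{equation}
		\label{shift}
		\nu([0,j])\leq\sum_kP(x,k)\P_k(J\leq j)=\P_x(J\leq j+M).
	\end{equation}
	Since $Y\leq x$, Lemma~\ref{lem:exit} also gives $\nu(j)A(x,j')\geq\nu(j')A(x,j)$ for $j<j'$. Hence $\nu-A(x,\cdot)$ changes sign at most once, from positive to negative. The total variation distance between the two laws is therefore
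	\[
		\sup_j\,\bigl(\nu([0,j])-\P_x(J\leq j)\bigr)\leq\sup_j\,\P_x(j<J\leq j+M)\leq2\mu,
	\]
	by~\eqref{shift}. This proves the first bound in~\eqref{twobounds}.

	For the second, write $a_t=\P_x(T=t)$. For $k\leq x$ and $s<t$, summing the inequality of Lemma~\ref{lem:exit} over final states gives $\P_k(T=s)\,a_t\geq\P_k(T=t)\,a_s$. Averaging over $k$ with the weights $P(x,k)$ gives $a_{s+1}a_t\geq a_{t+1}a_s$. So $(a_t)$ is log-concave and its support is an interval. Let $a_{t_0}=\mu$ and $\ell=\lceil2/\mu\rceil\leq3/\mu$. Unimodality gives $a_{t_0\pm\ell}\leq1/\ell\leq\mu/2$, and log-concavity then gives $a_t\leq2^{-i}\mu$ for $|t-t_0|\geq i\ell$. Hence
	\[
		\Var_xT\leq\sum_ta_t(t-t_0)^2\leq2\mu\ell^3\sum_{i\geq0}(i+1)^22^{-i}\leq648/\mu^2.\qedhere
	\]
\end{proof}

\section{Shooting games}
\label{sec:shooting}

\subsection{Total positivity}

We consider shooting games as in Theorem~\ref{thm:shooting}, but with arbitrary hit probabilities $\rho_n\in(0,1]$, $n\geq1$. Put $L_n=n/\rho_n$. A given set of $j$ people survives a round with probability $(1-j/L_n)^n$, so
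\begin{equation}
	\label{pgf}
	\E z^{S_n}=\sum_{j=0}^n\binom nj(z-1)^j\Bigl(1-\frac j{L_n}\Bigr)^n.
\end{equation}

\begin{proposition}
	\label{prop:TP}
	The following games are totally positive:
	\begin{enumerate}
		\item the shooting game, whenever $L_n$ is strictly increasing;
		\item the game in which each of the $n$ players survives independently with probability $q_n\in(0,1)$, whenever $q_n$ is nondecreasing.
	\end{enumerate}
\end{proposition}

Both cases reduce to one recursion. Let $d_y,\lambda_y\geq0$ with $d_y+\lambda_y>0$ for $y\geq1$. Define polynomials $F_{y,c}(z)$, $0\leq c\leq y$, by $F_{y,y}=z^y$ and
\begin{equation}
	\label{Frec}
	F_{y,c}=d_yF_{y,c+1}+\sum_{i=0}^{y-1-c}\binom{y-1-c}{i}\lambda_y^i\,F_{y-1,c+i}\qquad(c<y).
\end{equation}
Let $W(n,k)$ be the coefficient of $z^k$ in $F_{n,0}$. Set $r(n)=n$ if $d_n>0$, and $r(n)=n-1$ otherwise. Then $r$ is nondecreasing, and $W(n,k)=0$ for $k>r(n)$.

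\begin{lemma}
	\label{lem:network}
	If $1\leq n_1<\dots<n_s$, $0\leq k_1<\dots<k_s$ and $k_i\leq r(n_i)$ for all~$i$, then $\det(W(n_i,k_j))>0$.
\end{lemma}

\begin{proof}
	We use a planar network of the kind introduced in~\cite{CDDGS}. Draw vertical lines $c=0,1,\dots$ from left to right, and horizontal levels $y=0,1,\dots$ from bottom to top. Line~$c$ is directed downwards, has edges of weight~1, and ends at level~$c$. Let $(y,c)$ be the vertex where it meets level $y\geq c$. For $c<y$, add an edge of weight $d_y$ from $(y,c)$ to $(y,c+1)$. Cut the strip between levels $y$ and $y-1$ into slices $1,\dots,y$, numbered from the top. For $0\leq c<j\leq y-1$, add a diagonal edge of weight $\lambda_y$ that crosses slice~$j$ from line $c$ down to line $c+1$.

	A path that enters this strip on line $c$ and leaves it on line $c+i$ is specified by choosing $i$ of the slices $c+1,\dots,y-1$. By~\eqref{Frec}, $W(n,k)$ is therefore the total weight of the paths from $(n,0)$ to $(k,k)$. The network is planar, with the sources $(n,0)$ in order on its left boundary and the sinks $(k,k)$ in order on its right boundary. By the Lindstr\"om--Gessel--Viennot lemma~\cite{GV}, our determinant is the total weight of the vertex-disjoint families of paths from $(n_i,0)$ to $(k_i,k_i)$, $1\leq i\leq s$.

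	It remains to find one such family of positive weight. If $d_{n_i}>0$, let path $i$ run along level $n_i$ to line~$k_i$. Otherwise $\lambda_{n_i}>0$ and $k_i\leq n_i-1$, and we let it take the diagonal edges in the first $k_i$ slices below level~$n_i$. In both cases it then follows line $k_i$ down to its end. Path $i$ uses only lines $c\leq k_i$, and never goes above level~$n_i$. For $i'>i$, path $i'$ is confined to line $k_{i'}>k_i$ at and below level~$n_i$. So the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:TP}]
	For~(1), put $L_0=0$, $d_y=L_y-y$, $\lambda_y=L_y-L_{y-1}$ and
	\[
		G_{y,c}(z)=\frac1{y!}\sum_{j=0}^y\binom yj(z-1)^j(L_y-j)^{y-c}.
	\]
	Then $G_{y,y}=z^y/y!$. For $c<y$, split one factor $L_y-j$ as $d_y+(y-j)$, and use $\binom yj(y-j)=y\binom{y-1}j$. This gives
	\[
		G_{y,c}=d_yG_{y,c+1}+\frac1{(y-1)!}\sum_{j=0}^{y-1}\binom{y-1}j(z-1)^j\bigl(\lambda_y+(L_{y-1}-j)\bigr)^{y-1-c}.
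	\]
	By the binomial theorem, the $G_{y,c}$ satisfy~\eqref{Frec}. So the coefficient of $z^k$ in $G_{n,0}$ is $W(n,k)/k!$, and \eqref{pgf} yields
	\[
		P(n,k)=\frac{n!}{L_n^n\,k!}\,W(n,k).
	\]
	Positive row and column factors do not change the signs of minors, so Lemma~\ref{lem:network} applies.

	For~(2), put $d_0=0$, $d_y=q_y/(1-q_y)$ and $\lambda_y=d_y-d_{y-1}$. Writing $1+d_yz=(1+d_{y-1}z)+\lambda_yz$, we see that $F_{y,c}=z^c(1+d_yz)^{y-c}$ solves~\eqref{Frec}. Hence $P(n,k)=(1-q_n)^nW(n,k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shooting}}

Now $\rho_n=\rho n^{-\gamma}$. Since $L_n=n^{1+\gamma}/\rho$ is strictly increasing, the game is totally positive. With $\pi_j=(1-j/L_n)^n$, we have
\[
	\E S_n=n\pi_1,\qquad
	\Var S_n=n\pi_1(1-\pi_1)-n(n-1)(\pi_1^2-\pi_2).
\]

First let $\gamma=0$. Then $\E S_n=e^{-\rho}(n-\rho^2/2)+O(1/n)$. Changing one shot changes $S_n$ by at most~1, so the bounded differences inequality~\cite{McDiarmid} gives $\P(|S_n-\E S_n|>u)\leq2e^{-2u^2/n}$. Thus \eqref{JLL} holds with $\alpha=e^{-\rho}$ and $\delta_n=n^{-1/3}$, and Corollary~\ref{cor:shape} gives all claims.

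Next let $0<\gamma<1$. Since $0\leq\pi_1^2-\pi_2\leq n/L_n^2$,
\begin{equation}
	\label{moments}
	m:=\E S_n=n\exp\bigl(-\rho_n+O(\rho_n^2/n)\bigr),\qquad
	\Var S_n\sim\rho n^{1-\gamma}.
\end{equation}
For real $x\geq0$ define
\[
	y(x)=\frac{x^\gamma}{\gamma\rho},\qquad
	\Theta(x)=y(x)+\tfrac12\log(1+y(x)).
\]
This function is increasing and concave, and $\Theta(0)=0$. As $x\to\infty$, we have $\Theta(x)\asymp x^\gamma$, $\Theta'(x)\asymp x^{\gamma-1}$ and $\Theta''(x)=O(x^{\gamma-2})$.

Write $y=y(n)$, so that $\gamma\rho_n=1/y$. By~\eqref{moments}, $y(m)=y-1+1/(2y)+O(y^{-2})$. The logarithmic term in $\Theta$ cancels the term $1/(2y)$, and we obtain
\[
	\Theta(n)-\Theta(m)=1+O(y^{-2}).
\]
For all $s\geq0$,
\[
	|\Theta(s)-\Theta(m)-\Theta'(m)(s-m)|\leq Cm^{\gamma-2}(s-m)^2.
\]
This follows from Taylor's theorem if $s\geq m/2$. If $s<m/2$, it holds because concavity bounds the left hand side by $\Theta(m)$. Taking $s=S_n$ and using~\eqref{moments}, we get $\E\Theta(S_n)=\Theta(m)+O(1/n)$. Hence the first bound in~\eqref{clock} holds with
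\[
	\beta(x)=C(1+x)^{-\min\{2,1/\gamma\}},
\]
which is integrable.

Concavity also gives $|\Theta(s)-\Theta(m)|\leq|s-m|\,\Theta(m)/m$ for $s\geq0$, and $\Theta'\geq\Theta'(n)$ on $(0,n]$. Therefore
\[
	\Theta'(n)^2\Var S_n\leq\Var\Theta(S_n)\leq(\Theta(m)/m)^2\Var S_n,
\]
so that $\Var\Delta_n\asymp n^{\gamma-1}$. We conclude that $\Theta$ is a clock, and that
\[
	v(x)=C(1+x)^{-(1-\gamma)/\gamma}
\]
is sharp. The integral of $v$ diverges exactly when $\gamma\geq1/2$. Theorem~\ref{thm:shooting} now follows from Theorem~\ref{thm:main}. \qed

\end{document}
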